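\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=0.8in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\allowdisplaybreaks

\title{Fourier multipliers on Hardy and local Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\vph}{\varphi}
\newcommand{\tph}{\widetilde{\varphi}}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bP}{\mathbf{P}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
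\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We characterize the Fourier multipliers of $H^p(\RR^n)$ and $h^p(\RR^n)$ for every $0<p\le1$, with no assumption on the kernel. The criterion is a Sobolev condition of H\"ormander type whose weight may change from scale to scale. As applications we complete the description of the coefficient multipliers from $H^p(\DD)$ to $H^q(\DD)$ for $p<1$, prove that there is no Wiener--Pitt phenomenon for $p<1$, and treat homogeneous singular integrals and pseudo-differential operators.
\end{abstract}

\maketitle

\section{Introduction}
This article determines all convolution operators that are bounded on the Hardy spaces $H^p(\RR^n)$ of Fefferman and Stein \cite{FS}, or on the local Hardy spaces $h^p(\RR^n)$ of Goldberg \cite{Go}, for $0<p\le1$. The two spaces are defined by the quasi-norms
$$\|f\|_{H^p}=\Big\|\sup_{t>0}|e^{t^2\Delta}f|\Big\|_{L^p},\qquad \|f\|_{h^p}=\Big\|\sup_{0<t<1}|e^{t^2\Delta}f|\Big\|_{L^p},$$
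and both equal $L^p$ when $p>1$.

Bui and Ly \cite{BL} asked for necessary and sufficient conditions under which a singular integral preserves $h^p$, over the whole range $0<p\le 1$. Extending \cite{DHZ}, they obtained conditions in terms of the action of the adjoint on cut-off polynomials. The exact cancellation condition was found by Dafni, Lau, Picon and Vasconcelos \cite{DLPV1,DLPV2}; see also \cite{LV}. These boundedness criteria take the size and regularity of the kernel as hypotheses. For a multiplier operator $T_mf=(m\widehat f)^\vee$, the testing condition of \cite{BL} holds for every $m\in L^\infty$, and the whole difficulty lies in those hypotheses. What remains is the classical multiplier problem: for which $m$ is $T_m$ bounded on $H^p$, or on $h^p$?

Many sufficient conditions are known. Calder\'on and Torchinsky \cite{CT}, following H\"ormander \cite{Ho}, showed that it is enough to have
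\begin{align}\label{eq:hormander}
\sup_{t>0}\|\psi\, m(t\,\cdot)\|_{W^s}<\infty\qquad\text{for some}\quad s>n\big(\tfrac1p-\tfrac12\big),
\end{align}
where $\psi$ is an annular cut-off and $W^s$ is the $L^2$ Sobolev space. Endpoint refinements are due to Baernstein and Sawyer \cite{BS}, Seeger \cite{Se}, and Grafakos and Park \cite{GP}, and oscillating multipliers are treated in \cite{FS,Mi}. None of these conditions is necessary: already the translations violate them. Characterizations are available for special classes, notably for radial multipliers in higher dimensions by Heo, Nazarov and Seeger \cite{HNS}; see also \cite{DP} for homogeneous multipliers of $H^1(\RR^2)$.

On the unit disc the problem goes back to Hardy and Littlewood. The coefficient multipliers from $H^p(\DD)$ to $H^q(\DD)$ are known when $p<\min\{1,q\}$ and when $p=1$, $q\ge2$ (see \cite{DS,MP,SZ} and the monograph \cite{JVA}). To our knowledge, no description has been given for $q=p\le 1$, either on the disc or on $\RR^n$.

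\medskip
We show that \eqref{eq:hormander} becomes necessary and sufficient after two changes. The annulus is replaced by all cubes of a given size away from the origin, and the power weight that defines $W^s$ is replaced by an arbitrary weight with the same summability.

\begin{Definition}\label{def:N}
Let $0<q<2$ and $\frac1r=\frac1q-\frac12$. A weight $\om:\ZZ^n\to(0,\infty)$ is $q$-admissible if $\sum_\nu\om(\nu)^{-r}\le1$. For a countable family $\bh=(h_k)$ in $L^2([-\pi,\pi]^n)$, with Fourier coefficients $h_k^\vee(\nu)$, we set
$$\|h_k\|_{W_\om}=\Big(\sum_{\nu\in\ZZ^n}\om(\nu)^2|h_k^\vee(\nu)|^2\Big)^{1/2},\qquad N_q(\bh)=\inf_{\om\ q\text{-admissible}}\ \sup_k\|h_k\|_{W_\om}.$$
We also set
$$S_\lambda\bh(\nu)=\Big(\sum_k\lambda_k|h_k^\vee(\nu)|^2\Big)^{1/2},\qquad N_{q,\infty}(\bh)=\sup_\lambda\|S_\lambda\bh\|_{\ell^{q,\infty}(\ZZ^n)},$$
where the supremum is over all $\lambda_k\ge0$ with $\sum_k\lambda_k\le1$.
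\end{Definition}

Let $Q=[-1,1]^n$. Fix a smooth $\vph\ge0$ supported in $\frac34Q$ with $\sum_{k\in\ZZ^n}\vph(\cdot-k)=1$, so that $\vph=1$ on $\frac14Q$. The pieces of $m$ at scale $t>0$ are
$$m_{t,k}(\xi)=\vph(\xi)\,m\big(t(k+\xi)\big),\qquad \mm_t=(m_{t,k})_{k\in\ZZ^n\setminus\{0\}}.$$
Our main result follows. Its principal case is $q=p$.

\begin{Theorem}\label{thm:main}
Let $0<p\le1$, $p\le q<2$ and $m\in L^\infty(\RR^n)$. The following equivalences hold, with constants depending only on $n,p,q,\vph$.
\begin{enumerate}[\upshape(a)]
\item $\displaystyle\|T_m\|_{H^p\to H^q}\sim\sup_{t>0}\,t^{n/p-n/q}N_q(\mm_t)$.
\item $\displaystyle\|T_m\|_{h^p\to h^q}\sim\|(\vph m)^\vee\|_{\ell^q(\ZZ^n)}+\sup_{t\ge1}\,t^{n/p-n/q}N_q(\mm_t)$.
\item If $p<1$, then $\displaystyle\|T_m\|_{H^p\to L^{p,\infty}}\sim\sup_{t>0}N_{p,\infty}(\mm_t)$.
\end{enumerate}
In particular, $T_m$ is bounded on $H^p(\RR^n)$ if and only if there are $p$-admissible weights $\om_t$ such that
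\begin{align}\label{eq:maincond}
\sup_{t>0}\ \sup_{k\ne0}\ \big\|\vph\; m\big(t(k+\cdot)\big)\big\|_{W_{\om_t}}<\infty.
\end{align}
\end{Theorem}

Some comments are in order. First, every bounded translation invariant operator on $H^p$ or $h^p$ is of the form $T_m$ with $m\in L^\infty$, so all such operators are covered. By duality, the case $p=q=1$ describes the multipliers of $BMO$ and $\mathrm{bmo}$.

Second, the classical theorems correspond to particular weights. A multiple of $\ip{\nu}^s$ is $p$-admissible exactly when $s>n(\frac1p-\frac12)$, and this choice gives \eqref{eq:hormander}. Now let $0\le a\le1$, $\frac1r=\frac1p-\frac12$ and $R=\ip{t}^a$, and let $L$ be large. The weights $\om_t(\nu)=CR^{n/r}\ip{\nu/R}^L$ give the endpoint theorem of \cite{FS,Mi} for symbols with $|\partial^\alpha m(\xi)|\lesssim\ip{\xi}^{-an/r-(1-a)|\alpha|}$.

Third, it is essential that one weight serves all cubes of a given size. Take $\psi\in C_0^\infty(\{\frac12<|\xi|<4\})$ equal to $1$ for $1\le|\xi|\le2$, and let $m=\sum_{j\ge1}\psi(8^{-j}\xi)e^{ij\xi_1}$. The sequences $m_{t,k}^\vee$ are uniformly in $\ell^p$. However, \eqref{eq:maincond} would force $\om_1(-je_1)$ to be bounded in $j$, so $m$ is not a multiplier of $H^p$. The optimal weights are found by maximizing a concave function of $\lambda$ (Proposition \ref{prop:dual}).

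Finally, we give four applications.
\begin{enumerate}[(i)]
\item We describe the coefficient multipliers from $H^p(\DD)$ to $H^q(\DD)$ in all remaining cases with $p\le1$, except $q<p=1$, which we leave open (Theorem \ref{thm:disc}).
\item For $p<1$, the spectrum of \emph{every} bounded $T_m$ on $H^p$ or $h^p$ is the essential range of $m$ (Theorem \ref{thm:spec}). This fails on $H^1$, and on $L^p$ for all $p\ge1$ with $p\ne2$ \cite{WP,Ig,Za}.
\item For $p<1$, a homogeneous singular integral is bounded on $H^p$ if and only if it maps one fixed test function into $L^p$ (Theorem \ref{thm:hom}).
\item The criterion extends beyond convolutions. It decides which operators with symbols in $S^0_{\rho,\delta}$, $0\le\delta\le\rho<1$, preserve $h^p$ (Theorem \ref{thm:pdo}).
\end{enumerate}

The proof of Theorem \ref{thm:main} expands an atom into wave packets of a single size. A multiplier keeps the frequencies of these packets apart, so that local orthogonality gives an upper bound and random signs give the matching lower bound. The passage from square functions to weights is Maurey's factorization \cite{Ma}, and norms defined by an infimum over weights go back to Beurling \cite{Be}. Blocks of equal length at all scales also occur in Fefferman's description of the multipliers from $H^1$ to $\ell^1$ (see \cite{SS}), and a supremum similar to ours occurs for pointwise multipliers of Besov spaces in \cite{NS}.

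Section \ref{sec:prelim} contains a reduction to molecules and the properties of $N_q$. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and the applications in Section \ref{sec:apps}.

\medskip
\textbf{Notation:} We write $\ip{x}=1+|x|$, $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ and $h^\vee(x)=(2\pi)^{-n}\int h(\xi)e^{ix\cdot\xi}d\xi$. Thus $h=\sum_\nu h^\vee(\nu)e^{-i\nu\cdot\xi}$ on $[-\pi,\pi]^n$ when $h$ is supported there. We identify such an $h$ with its sequence of coefficients, and apply $N_q$ and $S_\lambda$ to either. We fix a real smooth $\tph$ supported in $\frac78Q$ and equal to $1$ on $\frac34Q$. Operator norms are computed on $L^2\cap H^p$ or $L^2\cap h^p$. The symbol $\EE$ denotes expectation over independent random signs $\ve_k$.

\section{Preliminaries}\label{sec:prelim}
Throughout, $0<p\le1$, $p\le q<2$, and $L$ is a fixed integer larger than $n/p$.

\subsection{Atoms and molecules}
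Let $X$ be one of $H^q$, $h^q$, $L^q$ or, if $p<1$, $L^{p,\infty}$. For series converging in $L^2$ we have
\begin{align}\label{eq:triangle}
\Big\|\sum_if_i\Big\|_X^p\lesssim\sum_i\|f_i\|_X^p.
\end{align}
For $L^{p,\infty}$ this is the lemma of Stein, Taibleson and Weiss \cite{STW}, which holds on any measure space. It follows that convolution with $\ip{\cdot}^{-L}$ is bounded on $\ell^q(\ZZ^n)$ and, if $p<1$, on $\ell^{p,\infty}(\ZZ^n)$. Recall also that $\|f\|_{L^q}\le\|f\|_{h^q}\le\|f\|_{H^q}$ for $f\in L^2$.

Put $M=\lfloor n(\frac1p-1)\rfloor$. An \emph{atom} is a function $a$ supported in a ball of radius $\ell$, with $\|a\|_2\le\ell^{n/2-n/p}$ and vanishing moments up to order $M$. A \emph{local atom} is defined in the same way, except that $\ell\le1$ and no moments are required when $\ell=1$. Every $f\in L^2\cap H^p$ is an $L^2$-convergent sum $\sum c_ia_i$ of multiples of atoms with $\sum|c_i|^p\lesssim\|f\|_{H^p}^p$. The same holds for $h^p$ and local atoms (see \cite[Chapter III]{St} and \cite{Go}).

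We write $g_{y,t}(x)=t^{n/p}g(t(x-y))$, and note that $\|\widehat g\|_{W^L}\sim\|\ip{x}^Lg\|_2$.

\begin{Proposition}[Reduction to molecules]\label{prop:mol}
Let $T$ be a bounded linear operator on $L^2$, and consider the estimate
\begin{align}\label{eq:mol}
\|Tg_{y,t}\|_X\le A\|\widehat g\|_{W^L},\qquad y\in\RR^n.
\end{align}
\begin{enumerate}[\upshape(a)]
\item If \eqref{eq:mol} holds for all $t>0$ whenever $\widehat g=0$ on $Q$, then $\|T\|_{H^p\to X}\lesssim A$.
\item If it holds for all $t\ge1$ whenever $\widehat g=0$ on $Q$, and for all $g$ when $t=1$, then $\|T\|_{h^p\to X}\lesssim A$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By \eqref{eq:triangle} it suffices to bound $\|Ta\|_X$ for one atom $a$. The hypotheses are uniform in $y$, so we may centre $a$ at $0$. Let $t_j=2^{-j-2}/\ell$, and define $g^j$ by
\begin{align*}
\widehat{g^0}(\xi)&=t_0^{n-n/p}\big(1-\vph(\xi/4)\big)\,\widehat a(t_0\xi),\\
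\widehat{g^j}(\xi)&=t_j^{n-n/p}\big(\vph(\xi/8)-\vph(\xi/4)\big)\,\widehat a(t_j\xi),\qquad j\ge1.
\end{align*}
These transforms vanish on $Q$, and telescoping gives $a=\sum_{j\ge0}(g^j)_{0,t_j}$ in $L^2$. By Plancherel's theorem, $\|\widehat{g^0}\|_{W^L}\lesssim1$. For $t\le1/\ell$ and $\xi$ in a fixed cube, the moment conditions give
\begin{align}\label{eq:moments}
\big|\partial_\xi^\gamma[\widehat a(t\xi)]\big|\lesssim\ell^{n-n/p}(\ell t)^{M+1},\qquad|\gamma|\le L.
\end{align}
Hence $\|\widehat{g^j}\|_{W^L}\lesssim2^{-j(M+1+n-n/p)}$. Since $M+1+n-n/p>0$, part (a) follows from \eqref{eq:triangle}.

In part (b), if $\frac14<\ell\le1$ then $\|\widehat a\|_{W^L}\lesssim1$, and we use \eqref{eq:mol} with $t=1$. Otherwise choose $J\ge0$ with $1\le t_J<2$, and treat the terms with $j\le J$ as above. The remainder has Fourier transform $\vph(\xi/4t_J)\widehat a(\xi)$. Its $W^L$ norm is $O(1)$ by \eqref{eq:moments}, so \eqref{eq:mol} with $t=1$ applies again.
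\end{proof}

To verify \eqref{eq:mol} we use the local norms $\A f(z)=\|f\|_{L^2(z+[0,1)^n)}$, $z\in\ZZ^n$.

\begin{Lemma}\label{lem:A}
For $f\in L^2$ we have $\|f\|_{h^q}\lesssim\|\A f\|_{\ell^q}$ and $\|f\|_{L^{p,\infty}}\lesssim\|\A f\|_{\ell^{p,\infty}}$. If $\widehat f=0$ on $\frac18Q$, then also $\|f\|_{H^q}\lesssim\|\A f\|_{\ell^q}$.
\end{Lemma}

\begin{proof}
For $q>1$ the first bound is H\"older's inequality. For $q\le1$, the restriction of $f$ to $z+[0,1)^n$ is $\A f(z)$ times a sum of boundedly many local atoms. The second bound follows from $|\{|f|>s\}|\le\sum_z\min\{1,\A f(z)^2/s^2\}$, since $p<2$. For the third, Goldberg \cite[Lemma 4]{Go} showed that $\|T_{1-\theta}f\|_{H^q}\lesssim\|f\|_{h^q}$ when $\theta\in C_0^\infty$ equals $1$ near the origin. Take $\theta=\vph(8\,\cdot)$.
\end{proof}

\begin{Lemma}\label{lem:sample}
Let $G_k$ be finitely many bounded functions with Fourier support in $Q$, and let $S=(\sum_k|G_k|^2)^{1/2}$. For all $u,N>0$,
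$$S(y)^u\le C_{n,u,N}\int S(x)^u\ip{x-y}^{-N}dx,\qquad y\in\RR^n.$$
In particular $\|S\|_{\ell^u(\ZZ^n)}\lesssim\|S\|_{L^u}$.
\end{Lemma}

\begin{proof}
Let $\eta$ be a Schwartz function with $\eta(0)=1$ and Fourier support in $Q$. Nikol'skii's inequality $\|F\|_\infty\lesssim\|F\|_u$ holds for Schwartz functions with Fourier support in $2Q$ \cite[1.3.2]{Tr}. Apply it to $F=\eta(\cdot-y)\sum_k\ve_kG_k$, take the expectation of the $u$th power, and use Khintchine's inequality on both sides.
\end{proof}

\subsection{Admissible weights and duality}
The next result is a form of Maurey's theorem \cite{Ma}. We include a direct proof.

\begin{Proposition}\label{prop:dual}
For $0<q<2$ we have $N_q(\bh)=\sup_\lambda\|S_\lambda\bh\|_{\ell^q}$, with $\lambda$ as in Definition \ref{def:N}.
\end{Proposition}

\begin{proof}
If $\om$ is admissible, H\"older's inequality gives
$$\|S_\lambda\bh\|_{\ell^q}\le\|\om S_\lambda\bh\|_{\ell^2}\|1/\om\|_{\ell^r}\le\sup_k\|h_k\|_{W_\om}.$$

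Conversely, let $A$ be the supremum. We may assume $0<A<\infty$. Suppose first that the family is finite. By compactness and dominated convergence, $A$ is attained by some $S=S_\lambda\bh$. For each $k$ and $0<s<1$, maximality gives
$$\sum_\nu\frac{\big((1-s)S(\nu)^2+s|h_k^\vee(\nu)|^2\big)^{q/2}-S(\nu)^q}{s}\le0.$$
Each summand is at least $-S(\nu)^q$, so Fatou's lemma applies as $s\to0$. It shows that $h_k^\vee$ vanishes wherever $S$ does, and that $\sum_{S(\nu)>0}S^{q-2}|h_k^\vee|^2\le A^q$. Put $v=(S/A)^{q/r}$. Since $2q/r=2-q$,
\begin{align}\label{eq:v}
\sum_\nu v(\nu)^r\le1,\qquad\sum_\nu\frac{|h_k^\vee(\nu)|^2}{v(\nu)^2}\le A^2\quad\text{for all }k,
\end{align}
with the convention $0/0=0$.

For an infinite family, take such functions $v$ for an increasing sequence of finite subfamilies that exhausts it. They are bounded by $1$, so a subsequence converges pointwise. The limit satisfies \eqref{eq:v} by Fatou's lemma. Finally let $w>0$ have sum $1$, and define $\om^{-r}=(1-s)v^r+sw$. This weight is admissible and $\|h_k\|_{W_\om}\le(1-s)^{-1/r}A$. Let $s\to0$.
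\end{proof}

In the following lemma, sums and products of families are taken term by term.

\begin{Lemma}\label{lem:alg}
Let $0<p\le1$ and $\frac1r=\frac1p-\frac12$.
\begin{enumerate}[\upshape(a)]
\item $N_p(\sum_i\bh^i)^p\le\sum_iN_p(\bh^i)^p$.
\item $N_p(\mathbf g\bh)\le N_p(\mathbf g)N_p(\bh)$.
\item If all the sequences $h_k^\vee$ are supported in one set of $D$ points, then $N_p(\bh)\le D^{1/r}\sup_k\|h_k\|_\infty$.
\item If $|h_k^\vee|\le U$ on $\ZZ^n$ for all $k$, then $N_p(\bh)\le\|U\|_{\ell^p}$. In particular, $N_p(\bh)\lesssim\sup_k\|h_k\|_{C^L}$ if the $h_k$ are supported in $Q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Parts (a) and (d) follow at once from Proposition \ref{prop:dual}. So does (c), with H\"older's inequality and Parseval's identity. For (b), given admissible $\om_1,\om_2$, define $\om^{-2}=\om_1^{-2}*\om_2^{-2}$. This weight is admissible because $r/2\le1$. By the Cauchy--Schwarz inequality,
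\begin{align}\label{eq:CS}
|g_k^\vee*h_k^\vee|^2\le\om^{-2}\cdot\big(|\om_1g_k^\vee|^2*|\om_2h_k^\vee|^2\big).
\end{align}
Summing against $\om^2$ gives $\|g_kh_k\|_{W_\om}\le\|g_k\|_{W_{\om_1}}\|h_k\|_{W_{\om_2}}$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Sufficiency.} We begin at scale $t=1$. Let $\widehat g\in W^L$ vanish on $Q$, and put
$$\lambda_k=\|\tph(\cdot-k)\widehat g\|_{W^L}^2,\qquad\text{so that}\qquad\lambda_0=0,\quad\sum_k\lambda_k\lesssim\|\widehat g\|_{W^L}^2.$$
Expanding $m_{1,k}$ in its Fourier series gives
$$m(\xi)\vph(\xi-k)=\tph(\xi-k)\sum_\nu m_{1,k}^\vee(\nu)e^{-i\nu\cdot(\xi-k)}.$$
Suppose for the moment that $\widehat g\in C_0^\infty$, so that only finitely many $k$ matter. Multiplying by $\widehat g$ and summing in $k$, we obtain the $L^2$-convergent expansion
$$T_mg=\sum_\nu b_\nu(\cdot-\nu),\qquad\widehat{b_\nu}=\sum_{k\ne0}m_{1,k}^\vee(\nu)\,e^{i\nu\cdot k}\,\tph(\cdot-k)\,\widehat g.$$
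The terms of the last sum have boundedly overlapping supports. Hence
$$\|\ip{x}^Lb_\nu\|_2\sim\|\widehat{b_\nu}\|_{W^L}\lesssim S_\lambda\mm_1(\nu),$$
and therefore
\begin{align}\label{eq:key}
\A(T_mg)(z)\lesssim\sum_\nu\ip{z-\nu}^{-L}S_\lambda\mm_1(\nu).
\end{align}
By Proposition \ref{prop:dual}, and for $p<1$ by the definition of $N_{p,\infty}$, it follows that
$$\|\A(T_mg)\|_{\ell^q}\lesssim N_q(\mm_1)\|\widehat g\|_{W^L},\qquad\|\A(T_mg)\|_{\ell^{p,\infty}}\lesssim N_{p,\infty}(\mm_1)\|\widehat g\|_{W^L}.$$
By density and Fatou's lemma, both bounds extend to all $\widehat g\in W^L$ that vanish on $Q$.

Now apply this to $m(t\,\cdot)$. Since $T_mg_{y,t}=(T_{m(t\cdot)}g)_{y,t}$, Lemma \ref{lem:A} and scaling give
$$\|T_mg_{y,t}\|_{H^q}\lesssim t^{n/p-n/q}N_q(\mm_t)\|\widehat g\|_{W^L},\qquad\|T_mg_{y,t}\|_{L^{p,\infty}}\lesssim N_{p,\infty}(\mm_t)\|\widehat g\|_{W^L}.$$
Proposition \ref{prop:mol}(a) yields the upper bounds for the operator norms in (a) and (c).

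If $\widehat g$ does not vanish on $Q$, then \eqref{eq:key} remains true once the piece $m_{1,0}=\vph m$ is added to $\mm_1$. Lemma \ref{lem:A} then gives
$$\|T_mg\|_{h^q}\lesssim\big(\|(\vph m)^\vee\|_{\ell^q}+N_q(\mm_1)\big)\|\widehat g\|_{W^L}.$$
Proposition \ref{prop:mol}(b) yields the upper bound in (b).

\medskip
\emph{Necessity.} We prove the stronger statements
\begin{align}\label{eq:nec}
t^{n/p-n/q}N_q(\mm_t)\lesssim\|T_m\|_{H^p\to L^q},\qquad N_{p,\infty}(\mm_t)\lesssim\|T_m\|_{H^p\to L^{p,\infty}}.
\end{align}
By scaling we may take $t=1$. By monotone convergence it is enough to consider finitely supported $(\lambda_k)_{k\ne0}$ with $\sum\lambda_k\le1$. Define
\begin{align}\label{eq:test}
f_\ve(x)=\vph^\vee(x)\sum_{k\ne0}\ve_k\lambda_k^{1/2}e^{ik\cdot x}.
\end{align}
Parseval's identity gives $\A f_\ve(z)\lesssim\ip{z}^{-L}$, and $\widehat{f_\ve}$ vanishes on $\frac18Q$. Thus $\|f_\ve\|_{H^p}\lesssim1$ by Lemma \ref{lem:A}, uniformly in $\lambda$ and $\ve$. On the other hand,
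$$T_mf_\ve(x)=\sum_{k\ne0}\ve_k\lambda_k^{1/2}e^{ik\cdot x}m_{1,k}^\vee(x).$$
Let $S(x)=(\sum_k\lambda_k|m_{1,k}^\vee(x)|^2)^{1/2}$, which equals $S_\lambda\mm_1$ on $\ZZ^n$. Lemma \ref{lem:sample} and Khintchine's inequality give, for every $u>0$,
\begin{align}\label{eq:nec2}
S(\nu)^u\lesssim\EE\int|T_mf_\ve(x)|^u\ip{x-\nu}^{-n-1}dx.
\end{align}
Take $u=q$ and sum over $\nu$. By Proposition \ref{prop:dual}, this proves the first bound in \eqref{eq:nec}.

For the second, take $u=p/2$ and sum over a finite set $E\subset\{\nu:S(\nu)>s\}$. The function $\sum_{\nu\in E}\ip{x-\nu}^{-n-1}$ is bounded by a constant, and its integral is $O(\#E)$. Kolmogorov's inequality therefore gives
$$s^{p/2}\,\#E\lesssim\|T_m\|_{H^p\to L^{p,\infty}}^{p/2}(\#E)^{1/2},$$
which is the required weak type bound.

Finally, $\|T_m\|_{H^p\to L^q}$ is at most $\|T_m\|_{H^p\to H^q}$ and at most $\|T_m\|_{h^p\to h^q}$. In the local case we also have $\vph^\vee\in h^p$, so Lemma \ref{lem:sample} gives $\|(\vph m)^\vee\|_{\ell^q}\lesssim\|T_m\vph^\vee\|_{L^q}\lesssim\|T_m\|_{h^p\to h^q}$.
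\end{proof}

\begin{Remark}\label{rem:cutoff}
The proof of necessity is unchanged if $\vph$ is replaced by $\tph$. Moreover, \eqref{eq:nec} uses the operator only on dilates of the functions \eqref{eq:test}.
\end{Remark}

\section{Applications}\label{sec:apps}

\subsection{Coefficient multipliers on the disc}
For a sequence $\mu=(\mu_l)_{l\ge0}$ let $T_\mu(\sum a_lz^l)=\sum\mu_la_lz^l$. We write $\mu\in(H^p,H^q)$ if $T_\mu$ maps $H^p(\DD)$ into $H^q(\DD)$. By the closed graph theorem and density, this means that
\begin{align}\label{eq:disc}
\|T_\mu f\|_{L^q(\TT)}\lesssim\|f\|_{L^p(\TT)}\qquad\text{for all analytic polynomials }f.
\end{align}
Testing on monomials shows that such a sequence is bounded.

\begin{Theorem}\label{thm:disc}
Let $\mu$ be bounded, and set $m(\xi)=\sum_{l\ge1}\mu_l\vph(\xi-l)$ for $\xi\in\RR$.
\begin{enumerate}[\upshape(a)]
\item If $0<p\le1$ and $p\le q<2$, then $\mu\in(H^p,H^q)$ if and only if $\sup_{t>0}t^{1/p-1/q}N_q(\mm_t)<\infty$.
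\item If $0<q<p<1$, then $\mu\in(H^p,H^q)$ if and only if $\sup_{t>0}N_{p,\infty}(\mm_t)<\infty$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Give $\TT$ total measure $1$. As $|f(0)|\le\|f\|_{L^p(\TT)}$, we may assume $\mu_0=0$. Let $X=L^q$ in (a) and $X=L^{p,\infty}$ in (b). We claim that \eqref{eq:disc} is equivalent to
\begin{align}\label{eq:disc2}
\|T_\mu f\|_{X(\TT)}\lesssim\|f\|_{L^p(\TT)}.
\end{align}
Only the direct implication in case (b) needs proof, and we use Stein's argument \cite{St61}. Suppose $E=\{|T_\mu f|>s\}$ has positive measure, and let $J=\lceil1/|E|\rceil$. The union of $J$ independent random rotations of $E$ has expected measure $1-(1-|E|)^J>\frac12$. Hence there are rotations $f_1,\dots,f_J$ of $f$ with $\max_j|T_\mu f_j|>s$ on half of $\TT$. By Khintchine's inequality and \eqref{eq:disc},
$$s^q\lesssim\EE\Big\|T_\mu\sum_j\ve_jf_j\Big\|_q^q\lesssim J^{q/p}\|f\|_p^q.$$
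Thus $s^p|E|\lesssim\|f\|_p^p$, as claimed.

Suppose $m$ satisfies the stated condition. Then $T_m:H^p(\RR)\to X(\RR)$ by Theorem \ref{thm:main}. Choose a Schwartz function $\chi$ with Fourier support in $[-\frac14,\frac14]$ and $|\chi|\ge1$ on $[-\pi,\pi]$. Let $f$ be an analytic polynomial with $f(0)=0$. The function $F(x)=\chi(x)f(e^{ix})$ has Fourier support in $(0,\infty)$, so $\|F\|_{H^p}\sim\|F\|_{L^p}\lesssim\|f\|_{L^p(\TT)}$. Since $T_mF(x)=\chi(x)T_\mu f(e^{ix})$, we obtain \eqref{eq:disc2}.

Conversely, assume \eqref{eq:disc2} and let $\widehat F\in C_0^\infty(0,\infty)$. For $\nu\in\ZZ$ let $f_\nu$ be the $2\pi$-periodization of $2\pi F(x)\vph^\vee(\nu-x)$. Its $l$th Fourier coefficient is $(\vph\widehat F(l+\cdot))^\vee(\nu)$, so $f_\nu$ is an analytic polynomial. As $p\le1$,
$$\sum_\nu\|f_\nu\|_{L^p(\TT)}^p\lesssim\int|F(x)|^p\sum_\nu|\vph^\vee(\nu-x)|^pdx\lesssim\|F\|_p^p.$$
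Expanding each $\vph\widehat F(l+\cdot)$ in its Fourier series and multiplying by $\tph$ gives
$$T_mF(x)=\sum_\nu\tph^{\,\vee}(x-\nu)\,T_\mu f_\nu(e^{ix}).$$
The $\nu$th term has norm $O(\|T_\mu f_\nu\|_{X(\TT)})$ in $X(\RR)$. Hence $\|T_mF\|_X\lesssim\|F\|_p$ by \eqref{eq:triangle}. Since $m_{t,k}=0$ for $k<0$, we need only the indices $k\ge1$ in \eqref{eq:test}, and all dilates of those test functions are of the form $F$. Remark \ref{rem:cutoff} completes the proof.
\end{proof}

\subsection{Spectra of convolution operators}
Wiener and Pitt \cite{WP} found a measure whose Fourier transform is bounded away from zero but which is not invertible. The following theorem rules out such behaviour when $p<1$. Part (a) is modelled on Marcinkiewicz's calculus for a single Fourier series with $\ell^p$ coefficients \cite{Mar}. The common weight in \eqref{eq:maincond} lets us handle all pieces of a multiplier at once.

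\begin{Theorem}\label{thm:spec}
Let $0<p<1$, let $X$ be $H^p(\RR^n)$ or $h^p(\RR^n)$, and let $T_m$ be bounded on $X$.
\begin{enumerate}[\upshape(a)]
\item If $m$ is real, then $\|T_{e^{im}}\|_{X\to X}\le C\exp\big(C\|T_m\|_{X\to X}^p\big)$, where $C=C(n,p)$.
\item The spectrum of $T_m$ on $X$ is the essential range of $m$.
\end{enumerate}
\end{Theorem}

The main step is the following estimate.

\begin{Lemma}\label{lem:exp}
Let $A\ge1$, and let $\bP=(P_k)$ be a family of real functions with $N_p(\bP)<A$. Then $N_p(e^{i\bP})\le\exp(C_pA^p)$.
\end{Lemma}

\begin{proof}
Let $\frac1r=\frac1p-\frac12$, and choose an admissible $\om$ with $\|P_k\|_{W_\om}\le A$ for all $k$. Since $|P_k^\vee|$ is even, we may replace $\om(\nu)^2$ by $\frac12(\om(\nu)^2+\om(-\nu)^2)$. Admissibility is preserved by convexity. So we assume that $\om$ is even, and put $u=\om^{-r}$.

Let $J$ be the largest integer with $2^J\le A^p$, and split $\ZZ^n$ into the symmetric sets
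$$E_j=\{2^{-j-1}<u\le2^{-j}\}\quad(0\le j\le J),\qquad E_*=\{u\le2^{-J-1}\}.$$
This splits $\bP$ into real families $\bP_j$ and $\bP_*$ with coefficients supported in these sets. By Lemma \ref{lem:alg}(b), we may estimate their exponentials separately.

\underline{Case 1:} $0\le j\le J$. Let $D=2^{j+1}$ and $R=A2^{-j/p}\ge1$. Then $\#E_j\le D$. By the Cauchy--Schwarz inequality, every member of $\bP_j$ is bounded by $A(D2^{-2j/r})^{1/2}\le DR$. Polynomials of degree at most $d$ in these members have frequencies that are sums of at most $d$ elements of $E_j$, and there are at most $\binom{d+D}{D}$ such sums.

Put $d_0=\lceil2eDR\rceil$. For $d>d_0$, the $d$th term of the exponential series is bounded by $(eDR/d)^d\le2^{-d}$. As $\bP_j$ is real, the sum of the terms with $d\le d_0$ is therefore bounded by $2$. Lemma \ref{lem:alg}(a) and (c) give
$$N_p(e^{i\bP_j})^p\le2^p\binom{d_0+D}{D}^{p/r}+\sum_{d>d_0}2^{-dp}\binom{d+D}{D}^{p/r}\le(CR)^{CD}.$$
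Here we used $\binom{d_0+D}{D}\le(8eR)^D$, and $\binom{d+D}{D}\le\theta^{-d}(1-\theta)^{-D}$ with $\theta=2^{-r/2}$. Since $R\le2^{(J+1-j)/p}$, we conclude that
$$\sum_{j=0}^J\log N_p(e^{i\bP_j})\lesssim\sum_{j=0}^J2^j(J+1-j)\lesssim A^p.$$

\underline{Case 2:} the set $E_*$, on which $u\le A^{-p}$. Let $w_d$ be the $d$-fold convolution power of $\om^{-2}1_{E_*}$. The $d$-fold version of \eqref{eq:CS}, H\"older's inequality and Proposition \ref{prop:dual} give
$$N_p(\bP_*^d)\le A^d\Big(\sum_\nu w_d(\nu)^{r/2}\Big)^{1/r}.$$
Expand $w_d$ by the multinomial theorem, with multi-indices $\alpha$ indexed by $E_*$. Let $s=A^p/2$, so that $su\le\frac12$ on $E_*$. Since $r/2\le1$,
$$\sum_\nu w_d(\nu)^{r/2}\le\sum_{|\alpha|=d}\Big(\frac{d!}{\alpha!}\Big)^{r/2}u^\alpha\le(d!)^{r/2}s^{-d}\prod_{\nu\in E_*}\frac1{1-su(\nu)}\le(d!)^{r/2}s^{-d}e^{2s}.$$
With $B=As^{-1/r}=2^{1/r}A^{p/2}$, this yields
$$\frac{N_p(\bP_*^d)}{d!}\le e^{2s/r}\frac{B^d}{\sqrt{d!}}\le2^{-d}e^{2s/r+2B^2}.$$
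Summing $p$th powers over $d$ gives $N_p(e^{i\bP_*})\le\exp(CA^p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
(a) Fix $t$ and let $P_k=\tph\,m(t(k+\cdot))$ for $k\ne0$. Include $k=0$ if $X=h^p$ and $t=1$. By Remark \ref{rem:cutoff}, $N_p(\bP)\lesssim\|T_m\|$. The pieces of $e^{im}$ at scale $t$ are $\vph e^{iP_k}$. The claim follows from Lemmas \ref{lem:alg}(b) and \ref{lem:exp} and Theorem \ref{thm:main}.

(b) After subtracting a constant, it suffices to show that $T_m$ is invertible if and only if $|m|$ is essentially bounded away from zero.

Suppose that $|m|$ is so bounded. Conjugating $T_m$ by $f\mapsto\overline{f(-\,\cdot)}$ shows that $\overline m$ is a multiplier of $X$. Hence so is $g=|m|^2$, whose essential range lies in a compact interval $I\subset(0,\infty)$. Fix $p<\beta<1$. Using a cut-off of Gevrey order $1/\beta$, extend $1/s$ from $I$ to a periodic function $\sum_{l\in\ZZ}c_le^{i\tau ls}$ with $|c_l|\lesssim e^{-c|l|^\beta}$. By part (a),
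$$\sum_l|c_l|^p\,\|T_{e^{i\tau lg}}\|^p\lesssim\sum_l\exp\big(C|l|^p-cp|l|^\beta\big)<\infty.$$
Thus $1/g$ is a multiplier of $X$, and so is $1/m=\overline m/g$.

Conversely, suppose that $T_m$ is invertible on $H^p$. The atomic decomposition gives $|\widehat f(\xi)|\lesssim|\xi|^{n/p-n}\|f\|_{H^p}$ for all $f\in H^p$. Applying this to $T_m^{-1}f$, we find
$$|\widehat f(\xi)|\lesssim|m(\xi)|\,|\xi|^{n/p-n}\|f\|_{H^p}\qquad\text{a.e.}$$
Take $\widehat f=\psi(\cdot/t)$ with $\psi$ an annular cut-off and $t\in2^\ZZ$. This shows $|m|\gtrsim1$ a.e. For $h^p$, replace $|\xi|$ by $\ip{\xi}$, use only $t\ge1$, and add one cut-off equal to $1$ on the unit ball.
\end{proof}

\begin{Remark}
The exponent $p$ in (a) is optimal, and (b) fails on $H^1$. To see this, let $m_D=\sum_{j=1}^D\cos(Ry_j\xi_1)$ with $y_j$ rationally independent, so that $\|T_{m_D}\|^p\le2D$. The Fourier coefficients $c_l$ of $e^{i\cos s}$ satisfy $\gamma:=\sum|c_l|^p>1$ for $p\le1$. Fix $f\ne0$ with $\widehat f\in C_0^\infty(\RR^n\setminus\{0\})$. As $R\to\infty$, the translates of $f$ that make up $T_{e^{im_D}}f$ move apart. So for some $R=R_D$ we have $\|T_{e^{im_D}}f\|_p^p\ge\frac12\gamma^D\|f\|_p^p$, which proves the first assertion.

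Now let $p=1$. Take a real $\psi\in C_0^\infty(\RR^n\setminus\{0\})$ equal to $1$ on the support of $\widehat f$, and set $m=\sum_DD^{-1}(\psi m_D)(\cdot/t_D)$, where $t_D$ increases rapidly. Given $t$, consider the first term not supported in $\frac t4Q$. The earlier terms do not affect $\mm_t$. That term contributes $O(1)$ to $N_1(\mm_t)$, by Theorem \ref{thm:main}. If $t_D$ grows fast enough, the later terms have disjoint supports and their pieces are uniformly in $C^L$. Hence $T_m$ is bounded on $H^1$. But $\|e^{iDT_m}\|\gtrsim\gamma^D$, so $T_m$ has non-real spectrum although $m$ is real.
\end{Remark}

\subsection{Homogeneous Calder\'on--Zygmund operators}
We turn to convolution with $\mathrm{p.v.}\,\Omega(x/|x|)|x|^{-n}$ and, more generally, to multipliers that are homogeneous of degree zero. In this subsection $\psi=\vph(2\,\cdot)-\vph(4\,\cdot)$.

\begin{Theorem}\label{thm:hom}
Let $0<p<1$, and let $m\in L^\infty$ be homogeneous of degree zero. Then $T_m$ is bounded on $H^p(\RR^n)$ if and only if $\kappa=T_m\psi^\vee$ belongs to $L^p(\RR^n)$.
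\end{Theorem}

\begin{proof}
Necessity is clear, since $\psi^\vee\in H^p$. Suppose $\kappa\in L^p$, and set
$$G(x)=\sum_{|i|\le4}\ \sup_y|\kappa(2^iy)|\ip{x-y}^{-L}.$$
Lemma \ref{lem:sample} with $u=p$ and $N=Lp$ shows that $G\in L^p$. Also $G(x)\sim G(x')$ when $|x-x'|\le1$. For $\frac12\le s\le2$, homogeneity gives
$$s^n\kappa(s\,\cdot)=\big(\psi(\cdot/s)m\big)^\vee=\big(\psi(\cdot/s)\big)^\vee*\sum_{|i|\le4}2^{in}\kappa(2^i\cdot),$$
and therefore $|\kappa(sx)|\lesssim G(x)$.

Let $R=2^j(z+[0,1)^n)$, where $j\ge0$ and $z\in\ZZ^n\setminus Q$, and let $x\in R$. By the above, $G\gtrsim|\kappa(x)|$ on the unit neighbourhood of a radial segment of length $2^j$ starting at $x$. Hence $\sup_R|\kappa|^p\lesssim2^{-j}\int_{5R}G^p$, and
$$\Big(\int_R|\kappa|\Big)^p\le\Big(\sup_R|\kappa|^{1-p}\int_R|\kappa|^p\Big)^p\lesssim2^{-j(1-p)}\int_{5R}G^p.$$
The multiplier $m'=(1-\vph(4\,\cdot))m$ has kernel $K=\sum_{j\ge0}2^{jn}\kappa(2^j\cdot)$. Summing over $j$ and $z$, we obtain
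\begin{align}\label{eq:far}
\sum_{z\in\ZZ^n\setminus Q}\|K\|_{L^1(z+[0,1)^n)}^p<\infty.
\end{align}

By homogeneity, $\mm_t=\mm_1=\mm'_1$ for all $t$. Let $\theta\in C_0^\infty$ equal $1$ on $3Q$, and write $K=\theta K+(1-\theta)K$. The multiplier of the first term is a constant times $\widehat\theta*m'$, so all its derivatives are bounded. For the second term, the coefficients of every piece at scale $1$ are dominated by $|\vph^\vee|*|(1-\theta)K|$, which lies in $\ell^p(\ZZ^n)$ by \eqref{eq:far}. Lemma \ref{lem:alg}(a) and (d) give $N_p(\mm_1)<\infty$, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Pseudo-differential operators}
Let $0\le\delta\le\rho<1$, and let $\sigma\in S^0_{\rho,\delta}$, that is, $|\partial_x^\beta\partial_\xi^\alpha\sigma|\lesssim\ip{\xi}^{\delta|\beta|-\rho|\alpha|}$. By the Calder\'on--Vaillancourt theorem \cite{CV}, the operator
$$T_\sigma f(x)=(2\pi)^{-n}\int\sigma(x,\xi)e^{ix\cdot\xi}\widehat f(\xi)\,d\xi$$
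is bounded on $L^2$, uniformly over bounded subsets of the class. It need not preserve $h^p$. The standard sufficient condition is that $\sigma$ have order $-n(1-\rho)(\frac1p-\frac12)$ \cite{PS}. To state the exact condition, put
$$K_{y,t,k}(x)=(2\pi)^{-n}\int\tph(\xi)\,\sigma\big(y+x/t,\,t(k+\xi)\big)e^{ix\cdot\xi}d\xi,$$
and let $\mathbf K_{y,t}$ be the family of sequences $(K_{y,t,k}|_{\ZZ^n})_{k\ne0}$.

\begin{Theorem}\label{thm:pdo}
Let $0<p\le1$, $0\le\delta\le\rho<1$ and $\sigma\in S^0_{\rho,\delta}$. Then $T_\sigma$ is bounded on $h^p(\RR^n)$ if and only if $\sup_{y\in\RR^n}\sup_{t\ge1}N_p(\mathbf K_{y,t})<\infty$.
\end{Theorem}

\begin{proof}
We use two elementary facts. By Taylor's formula and the vanishing moments of $\vph^\vee$,
\begin{align}\label{eq:jackson}
\|F-\vph(D/R)F\|_\infty\lesssim R^{-N}\|\nabla^NF\|_\infty,\qquad N=0,1,2,\dots
\end{align}
Also $x_jT_\sigma=T_\sigma x_j+iT_{\partial_{\xi_j}\sigma}$. Hence an operator is bounded on $L^2(\ip{x}^{2L}dx)$ if the $\xi$-derivatives of its symbol up to order $L$ define bounded operators on $L^2$.

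Let $\sigma'(\cdot,\xi)=\vph\big(CD_x/\sqrt{1+|\xi|^2}\big)\sigma(\cdot,\xi)$ with $C$ large. Since $\delta<1$, \eqref{eq:jackson} and its differentiated forms show that $\sigma-\sigma'\in S^{-\infty}$. A symbol in $S^{-\infty}$ preserves $h^p$ \cite{Go} and contributes $O(\ip{x}^{-L})$ to $K_{y,t,k}$, uniformly for $t\ge1$ and $k\ne0$. We may therefore replace $\sigma$ by $\sigma'$. After this replacement, for $t\ge1$,
\begin{align}\label{eq:gap}
\widehat f=0\ \text{on }tQ\quad\Longrightarrow\quad\widehat{T_\sigma f}=0\ \text{on }\tfrac t2Q.
\end{align}

Fix $y$ and $t\ge1$, and let $s(x,\xi)=\sigma(y+x/t,t\xi)(1-\vph(8\xi))$. If $\widehat g=0$ on $\frac18Q$, then $T_\sigma g_{y,t}=(T_sg)_{y,t}$. With $b=t^{-1}\ip{t\xi}^\rho$ we have $|\partial_x^\beta\partial_\xi^\alpha s|\lesssim b^{|\beta|-|\alpha|}$. Split $s=s^\sharp+s^\flat$, where $s^\sharp=\vph(16D_x)s$. By \eqref{eq:jackson} with $N=|\gamma|$,
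$$|\partial_x^\beta\partial_\xi^{\alpha+\gamma}s^\flat|\lesssim b^{|\beta|-|\alpha|}.$$
Once the dilation is undone, each $\partial_\xi^\gamma s^\flat$ therefore lies in a bounded subset of $S^0_{\rho,\rho}$. Consequently, uniformly in $y$ and $t$,
\begin{align}\label{eq:flat}
\|\A(T_{s^\flat}g)\|_{\ell^p}\lesssim\|\ip{x}^LT_{s^\flat}g\|_2\lesssim\|\widehat g\|_{W^L}.
\end{align}
Split $K_{y,t,k}=K^\sharp_{y,t,k}+K^\flat_{y,t,k}$ accordingly. The first term is bounded and has Fourier support in $Q$. The second is $O(\ip{x}^{-L})$, by integration by parts. In particular, the condition of the theorem is the same for $\mathbf K$ and for $\mathbf K^\sharp$.

Suppose $T_\sigma$ is bounded on $h^p$, and define $f_\ve$ by \eqref{eq:test} with $\tph$ in place of $\vph$. Then $T_sf_\ve=\sum\ve_k\lambda_k^{1/2}e^{ik\cdot x}K_{y,t,k}$, and Khintchine's inequality gives $\|(\sum\lambda_k|K_{y,t,k}|^2)^{1/2}\|_p\lesssim1$. The same bound follows for $K^\sharp$. Lemma \ref{lem:sample} and Proposition \ref{prop:dual} yield $N_p(\mathbf K^\sharp_{y,t})\lesssim1$.

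Conversely, assume the condition, and let $\widehat g\in W^L$ vanish on $Q$. Put $a_{k,z}=(\vph\,\widehat g(k+\cdot))^\vee(z)$. Expansion in Fourier series gives
$$g(x)=\sum_{z\in\ZZ^n}\sum_{k\ne0}a_{k,z}e^{ik\cdot x}\tph^{\,\vee}(x-z),\qquad\sum_k|a_{k,z}|^2\lesssim\ip{z}^{-2L}\|\widehat g\|_{W^L}^2.$$
Choose $\eta$ with $\widehat\eta\in C_0^\infty((-\pi,\pi)^n)$ equal to $1$ near $Q$. By the sampling formula, $T_{s^\sharp}g=\sum_zF_z$, where
$$F_z(x)=\sum_ka_{k,z}e^{ik\cdot x}K^\sharp_{y+z/t,t,k}(x-z)=\sum_\nu\eta(x-z-\nu)\sum_ka_{k,z}K^\sharp_{y+z/t,t,k}(\nu)e^{ik\cdot x}.$$
With $\lambda_k=|a_{k,z}|^2$, Parseval's identity gives
$$\A F_z(w)\lesssim\sum_\nu\ip{w-z-\nu}^{-L}S_\lambda\mathbf K^\sharp_{y+z/t,t}(\nu).$$
Hence $\|\A F_z\|_{\ell^p}\lesssim\ip{z}^{-L}\|\widehat g\|_{W^L}$. Summing $p$th powers over $z$ and adding \eqref{eq:flat}, we obtain $\|\A(T_sg)\|_{\ell^p}\lesssim\|\widehat g\|_{W^L}$.

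By \eqref{eq:gap} and Lemma \ref{lem:A}, this proves \eqref{eq:mol} for $T=T_\sigma$, $X=h^p$ and $t\ge1$, whenever $\widehat g=0$ on $Q$. For $t=1$ and arbitrary $g$, \eqref{eq:mol} follows from Lemma \ref{lem:A} and the weighted $L^2$ bound for the symbols $\sigma(y+x,\xi)$. Proposition \ref{prop:mol}(b) finishes the proof.
\end{proof}

\end{document}
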